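\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\lsa}{{\rm lsa}}

\begin{document}

\title[Trinets and Orchard Networks]{A Short Proof that Trinets Encode Orchard Phylogenetic Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A trinet is a rooted binary phylogenetic network with three leaves. A theorem of Semple and Toft states that an orchard network is determined, among all recoverable networks, by the trinets it exhibits, and that it can be rebuilt from them in time $O(|V|^6)$, where $V$ is its vertex set. We give a short, self-contained proof of both statements. The main step is a cancellation. When a reticulated cherry is cut, an exhibited network that changes has two possible successors, and the unwanted one is a copy of a network that is already known. As a result, vertices of different trinets never have to be matched, and the algorithm needs no isomorphism test.
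\end{abstract}

\maketitle

\section{Introduction}

Phylogenetic networks describe evolutionary histories in which lineages merge as well as split. One way to infer a large network is to infer small ones and fit them together, and this can succeed only if the small networks determine the large one. For rooted binary trees, it is classical that the subtrees on three leaves suffice~\cite{aho81}.

Huber and Moulton~\cite{hub13} asked the same question for networks and their three-leaf subnetworks, called trinets, and gave a positive answer for level-$1$ networks. Van Iersel and Moulton~\cite{ier14} extended this to recoverable level-$2$ networks and to tree-child networks. The answer is negative in general~\cite{hub15}, and is already so at level~$3$~\cite{ier22}. Semple and Toft~\cite{sem21} passed from tree-child networks to the larger class of orchard networks~\cite{erd19, jan21}, and gave a polynomial-time reconstruction algorithm. This paper contains a simpler proof of their theorem. We first recall the definitions needed to state it. All paths are directed, and each vertex counts as its own ancestor and descendant.

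\noindent{\bf Phylogenetic networks.} A {\em network} on a finite set $X$ is an acyclic directed graph without parallel arcs that has a single {\em root}, of in-degree zero and out-degree two, and whose other vertices are of three kinds. {\em Tree vertices} have in-degree one and out-degree two, {\em reticulations} have in-degree two and out-degree one, and {\em leaves} have in-degree one and out-degree zero. The set of leaves is $X$. A single vertex is also regarded as a network. We write $p_x$ for the parent of a leaf $x$. Isomorphisms of networks on $X$ fix each element of $X$.

\noindent{\bf Orchard networks.} An ordered pair $(a, b)$ of distinct leaves is a {\em cherry} if $p_a=p_b$, and a {\em reticulated cherry} if $p_b$ is a reticulation and $(p_a, p_b)$ is an arc. In either case the pair is {\em reducible}, and $p_a$ is its {\em top}. To {\em pick} a cherry $(a, b)$, delete $b$ and suppress $p_a$; if $p_a$ is the root, keep only the vertex $a$. To {\em pick}, or {\em cut}, a reticulated cherry $(a, b)$, delete the arc $(p_a, p_b)$ and suppress both its ends. A network is {\em orchard} if some sequence of picks turns it into a single vertex. Such a sequence is {\em complete}.

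\noindent{\bf Trinets.} Let $A$ be a set of at least two leaves of a network $\cN$. A {\em stable ancestor} of $A$ is a vertex lying on every path from the root to a leaf in $A$. These vertices lie along one path, and the lowest is denoted by $\lsa(A)$. The {\em path graph} on $A$ is the union of all paths from $\lsa(A)$ to $A$. A {\em simplification step} either suppresses a vertex of in-degree and out-degree one, or deletes one of two parallel arcs. Applying such steps to the path graph for as long as possible gives the network $\cN_A$ {\em exhibited} on $A$. Steps that are available at the same time commute, so their order is immaterial. Vertices keep their names throughout, so that each vertex of $\cN_A$ is a vertex of $\cN$.

Networks with two and three leaves are {\em binets} and {\em trinets}, and $Tn(\cN)$ is the set of trinets exhibited by $\cN$, each given up to isomorphism. A network on $X$ is {\em recoverable} if its root is $\lsa(X)$. We say $Tn(\cN)$ {\em encodes} $\cN$ if, up to isomorphism, $\cN$ is the one and only recoverable network with this set of trinets.

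\begin{theorem}[Semple and Toft~\cite{sem21}]
\label{main}
For every orchard network $\cN$ with leaf set $X$ and vertex set $V$, where $|X|\ge 3$,
\begin{enumerate}[{\rm (i)}]
\item $Tn(\cN)$ encodes $\cN$, and
\item a network isomorphic to $\cN$ can be computed from $Tn(\cN)$ in time $O(|V|^6)$.
\end{enumerate}
\end{theorem}

As in~\cite{sem21}, we pick one pair at a time and keep track of small exhibited networks. The difficulty is to see what cutting $(a, b)$ does to an exhibited network that contains $b$ but not $a$. One of the two arcs into $p_b$ has to be deleted and, with $a$ absent, it is not clear which. The original proof follows marked vertices through several trinets, and rests on twelve lemmas about exhibited networks and picks. We instead try both deletions. One gives the network we want. The other gives the network in which $a$ stands in place of $b$, and that network is already known. Discarding a copy of it leaves the answer.

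We apply this cancellation to binets, and use the third leaf of a trinet only to write a number on each vertex. The numbers tell us which pairs are reducible. Working with two leaves also lets us replace isomorphism testing by a simple recursive invariant within the required time.

Section~\ref{exhibiting} contains two lemmas on exhibited networks, and Section~\ref{cherries} contains two on reducible pairs. Theorem~\ref{main} is proved in Section~\ref{proofsec}. Section~\ref{example} illustrates the cancellation on an example for which the comparison of marked vertices is ambiguous.

We close the introduction by noting what is borrowed. Lemmas~\ref{invariance} and~\ref{local} are variants of Lemmas~2.6 and~2.5 of~\cite{sem21}, and Lemma~\ref{branch} takes the place of its Lemmas~2.7 and~3.5. (Numbering refers to the arXiv version.) Lemma~\ref{order} is due to~\cite{erd19, jan21}. All of these are proved below. Our vertex labels are the usual inheritance probabilities, with probability $\frac12$ at every reticulation. They are used much as path counts are used in~\cite{car09, erd19, car24} but, unlike path counts, they survive the deletion of parallel arcs. Naming recursive invariants by integers is the device of the standard tree-isomorphism algorithm~\cite{aho74}.

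\section{Exhibiting Lemmas}
\label{exhibiting}

In this section, $G$ is an acyclic directed graph with a single root and all in-degrees at most two. Parallel arcs are allowed. Path graphs and exhibited graphs are defined as for networks. Let $H$ be the path graph of $G$ on $A$. A path from the root of $G$ to a vertex of $H$ extends to a leaf in $A$, so it passes through $\lsa(A)$ and thereafter stays in $H$. In particular, {\em every vertex of $H$ other than $\lsa(A)$ has all its incoming arcs in $H$.}

For vertices $s$ and $t$ of $G$, let $G^+$ be obtained by attaching a new {\em first} leaf to $s$ and a new {\em second} leaf to $t$. We write $G[s, t]$ for the graph exhibited by $G^+$ on the two new leaves. If $x$ and $y$ are distinct leaves of a network $\cN$, then $\cN[x, y]$ is just $\cN_{\{x, y\}}$ with its leaves ordered. If all arcs into a non-root vertex $v$ come from the same vertex $p$, and $t$ is not a descendant of $v$, then
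\begin{equation}
\label{slide}
G[v, t]=G[p, t].
\end{equation}
Indeed, the two path graphs differ only in that $v$ sits between $p$ and the first leaf, and at most two steps remove it. The same holds in the second argument.

The {\em walk from $s$} starts at $s$ and repeatedly moves backwards along a uniformly random incoming arc, until it reaches the root. Let $\pi^G_s(t)$ be the probability that it visits $t$. This is positive precisely when $t$ is an ancestor of $s$, and equals $1$ precisely when $t$ lies on every path from the root to $s$.

\begin{lemma}
\label{invariance}
Let $H$ be obtained from $G$ by taking path graphs and applying simplification steps. For all vertices $s$ and $t$ of $H$, we have $H[s, t]=G[s, t]$ and $\pi^H_s(t)=\pi^G_s(t)$.
\end{lemma}

\begin{proof}
It is enough to treat one operation. Suppose that $H$ is the path graph on $A$. All paths from the root of $G$ to $s$ or $t$ pass through $\lsa(A)$ and then stay in $H$. Hence $G^+$ and $H^+$ have the same path graph on the new leaves. Also, the two walks from $s$ agree until they reach $\lsa(A)$, after which $t$ cannot be visited.

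Now suppose that $H$ arises by a simplification step. The step does not change which vertices of $H$ are stable ancestors of the new leaves. It does not suppress the lowest such vertex of $G^+$, because that vertex has two distinct children. So the path graph of $H^+$ either equals that of $G^+$ or arises from it by the same step, and $H[s, t]=G[s, t]$. Finally, a suppression only makes the walk skip a vertex, and deleting a parallel arc only removes a choice between two arcs from the same parent.
\end{proof}

Let $B$ be a binet with first leaf $\ell_1$ and second leaf $\ell_2$. If the parent of $\ell_1$ is a reticulation, with parents $q$ and $q'$, then the two {\em first branches} of $B$ are $B[q, \ell_2]$ and $B[q', \ell_2]$. These are the binets obtained by deleting one of the arcs into that reticulation and exhibiting on the two leaves. If the parent of $\ell_1$ is not a reticulation, then $B$ has no first branches. {\em Second branches} are defined symmetrically. Every branch of $B$ has fewer vertices than $B$.

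\begin{lemma}
\label{branch}
Let $b$ and $y$ be distinct leaves of a network $\cM$, and suppose that $p_b$ is a reticulation with parents $p$ and $p'$. Then either
\begin{enumerate}[{\rm (a)}]
\item $\cM[p, y]=\cM[p', y]=\cM[b, y]$, or
\item $\cM[p, y]$ and $\cM[p', y]$ are the two first branches of $\cM[b, y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The path graph on $\{b, y\}$ contains both arcs into $p_b$. Simplify it one step at a time, stopping early if these two arcs become parallel. We claim that the current graph $G$ and the current tails $q$ and $q'$ of the two arcs always satisfy
$$G[q, y]=\cM[p, y] \qquad\text{and}\qquad G[q', y]=\cM[p', y].$$
By Lemma~\ref{invariance}, this holds initially and is preserved by each step that suppresses neither $q$ nor $q'$. If a step suppresses $q$, say, then the only child of $q$ is $p_b$, so $y$ is not a descendant of $q$. By~\eqref{slide} we may replace $q$ by its parent, and Lemma~\ref{invariance} applies again. This proves the claim.

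If we stop early, then $q=q'$, and~\eqref{slide} gives $G[q, y]=G[p_b, y]=G[b, y]=\cM[b, y]$. This is~(a). Otherwise we end with $G=\cM_{\{b, y\}}$ and $q\ne q'$, which is~(b).
\end{proof}

\section{Cherry and Reticulated-Cherry Lemmas}
\label{cherries}

The {\em share} of a reducible pair $(a, b)$ is $c=1$ if it is a cherry, and $c=\frac12$ if it is a reticulated cherry. Thus the walk from $a$ visits the top with probability $1$, and the walk from $b$ visits it with probability $c$.

\begin{lemma}
\label{local}
A pair $(a, b)$ of distinct leaves of a network $\cM$ is reducible with top $u$ and share $c$ if and only if the same is true in $\cM_{\{a, b\}}$ and no leaf of $\cM$ other than $a$ and $b$ is a descendant of $u$.
\end{lemma}

\begin{proof}
Each of the two conditions implies that $u$ has out-degree two in $\cM$, lies in the path graph on $\{a, b\}$, and has no leaf descendants other than $a$ and $b$. Assume this, and let $D$ be the set of descendants of $u$. The path graph contains all arcs with tail in $D$ and all arcs with head in $D-\{u\}$. It suffices to show that simplification changes neither the arcs with tail in $D$ nor the in-degrees in $D-\{u\}$.

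Suppose that these are unchanged so far. No vertex of $D$ has in-degree and out-degree one, and suppressing a vertex outside $D$ does no harm, as its parent is also outside $D$. Each vertex of $D-\{u\}$ has a parent in $D$. If its two incoming arcs were parallel, both would have their tail in $D$ and so be arcs of $\cM$, which is impossible. Hence the next step changes nothing either.
\end{proof}

The second lemma is needed only for the algorithm.

\begin{lemma}[\cite{erd19, jan21}]
\label{order}
Picking any reducible pair of an orchard network gives an orchard network.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. Let $\cM'$ result from the given pick, and let $\cM''$ result from the first pick of a complete sequence. If the two pairs have the same top, then $\cM'$ and $\cM''$ differ at most in the name of a leaf. Otherwise, one more pick takes $\cM'$ and $\cM''$ to a common network. This is clear if the pairs are disjoint, as the picks then commute. If they meet, they are reticulated cherries $(a, b)$ and $(a', b)$. Cutting either puts $b$ in a cherry, and removing $b$ from that cherry gives the same network in both cases. The common network is orchard by induction applied to $\cM''$, so $\cM'$ is orchard.
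\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{proofsec}

For the moment, let $\cN$ be any network on $X$ with $|X|\ge 3$. For $z\in X$ and each vertex $v$ of $\cN$, put $h_z(v)=\pi^{\cN}_z(v)$. Let $\cM$ be a network obtained from $\cN$ by a sequence of picks, and suppose that its leaf set $Y$ has at least two elements. The values $h_z(v)$ always refer to $\cN$, and are never recomputed.

We give each $x\in Y$ a {\em weight} $w_z(x)$ for every $z\in X$. Initially, $w_z(z)=1$ and all other weights are $0$. Picking a pair $(a, b)$ with share $c$ transfers the amount $c\,w_z(b)$ from $b$ to $a$. Thus the weights are non-negative, $\sum_{x\in Y}w_z(x)=1$, and $w_x(x)>0$ for all $x\in Y$. Moreover, every non-leaf vertex $v$ of $\cM$ satisfies
\begin{equation}
\label{weights}
h_z(v)=\sum_{x\in Y} w_z(x)\,\pi^{\cM}_x(v).
\end{equation}
This is trivial for $\cM=\cN$. It persists when picking $(a, b)$ turns $\cM$ into $\cM'$ because, at each non-leaf vertex of $\cM'$, we have $\pi^{\cM}_x=\pi^{\cM'}_x$ for $x\ne b$, and $\pi^{\cM}_b=c\,\pi^{\cM'}_a+(1-c)\,\pi^{\cM'}_b$, the last term being absent if $c=1$.

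For $z\in X$ and distinct $x, y\in Y$, let $B_z(x, y)$ be the binet $\cM[x, y]$ with each non-leaf vertex $v$ labelled by $h_z(v)$. Branches inherit these labels. The {\em record} of $\cM$ consists of the weights and the labelled binets $B_z(x, y)$, each given up to an isomorphism that preserves the labels and the order of the leaves.

\begin{lemma}
\label{record}
With this notation, the following hold.
\begin{enumerate}[{\rm (i)}]
\item $Tn(\cN)$ determines the record of $\cN$.
\item A pair $(a, b)$ is reducible in $\cM$ with share $c$ if and only if, for all $z\in X$, it is reducible in $B_z(a, b)$ with share $c$ and its top there has label $w_z(a)+c\,w_z(b)$.
\item If picking $(a, b)$ in $\cM$ gives a network $\cM'$ with at least two leaves, then this pair and the record of $\cM$ determine the record of $\cM'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose a trinet $\cT\in Tn(\cN)$ containing $x$, $y$ and $z$. By Lemma~\ref{invariance}, $\cN[x, y]=\cT[x, y]$ and $h_z(v)=\pi^{\cT}_z(v)$ for every vertex $v$ of $\cT$.

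(ii) Suppose that $(a, b)$ is reducible in $\cM_{\{a, b\}}$ with top $u$ and share $c$. By Lemma~\ref{invariance}, $\pi^{\cM}_a(u)=1$ and $\pi^{\cM}_b(u)=c$, so~\eqref{weights} becomes
$$h_z(u)-w_z(a)-c\,w_z(b)=\sum_{x\in Y-\{a, b\}} w_z(x)\,\pi^{\cM}_x(u).$$
The terms on the right are non-negative, and $w_x(x)>0$. So the sum vanishes for all $z$ exactly when no leaf in $Y-\{a, b\}$ is a descendant of $u$. Now apply Lemma~\ref{local}.

(iii) The share is given by~(ii), so the new weights are known. The arc deleted by the pick lies on no path to a vertex of $\cM'$ other than $b$. Hence, by Lemma~\ref{invariance},
\begin{equation}
\label{same}
\cM'[s, t]=\cM[s, t] \quad\text{for all vertices $s, t\ne b$ of $\cM'$.}
\end{equation}
Thus binets not containing $b$ are unchanged, which settles the case of a cherry.

Let $(a, b)$ be a reticulated cherry, and fix $z\in X$ and $y\in Y-\{b\}$. By symmetry, it remains to find the labelled binet $B'=B_z(b, y)$ of $\cM'$ from the record of $\cM$. Write $B$ for the corresponding labelled binet of $\cM$, and let the parents of $p_b$ be $p_a$ and $p'$. By~\eqref{slide} and~\eqref{same}, $B'$ is $\cM[p', y]$ with its labels. Let $K$ be $\cM[p_a, y]$ with its labels. We know $K$ already. If $y\neq a$, it is $B_z(a, y)$ by~\eqref{slide}. If $y=a$, it is the two-leaf tree whose root has label $w_z(a)+\frac12 w_z(b)$. By Lemma~\ref{branch},
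\begin{equation}
\label{dichotomy}
\text{either $K=B'=B$, or $K$ and $B'$ are the two first branches of $B$.}
\end{equation}
In the former case no branch of $B$ is isomorphic to $K$, as branches are smaller. So $B'$ is given, up to isomorphism, by the following rule. {\em If a first branch of $B$ is isomorphic to $K$, take the other first branch. If not, take $B$.}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Fix a complete sequence for $\cN$. Its last pick is made in a two-leaf tree whose root is that of $\cN$. Undoing the earlier picks only subdivides arcs and adds arcs and leaves. So $\cN$ has two paths from the root to leaves that meet only at the root, and $\cN$ is recoverable.

Let $\cN_0$ be a recoverable network with the same trinets. By Lemma~\ref{record} and induction, the picks before the last can also be made in $\cN_0$, with the same shares and the same records. They lead to a network $\cM_0$ whose only two leaves form a cherry, with top $u$ say. Equation~\eqref{weights} for $\cN_0$ gives $h_z(u)=1$ for all $z\in X$. Thus $u$ is a stable ancestor of $X$ in $\cN_0$, and so it is the root. Hence $\cM_0$ is also the two-leaf tree.

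A pick with a given pair $(a, b)$ and share can be undone in just one way. We subdivide the arc into $a$, and join the new vertex to a new leaf $b$ if the share is $1$, or to a new vertex subdividing the arc into $b$ if the share is $\frac12$. Therefore $\cN_0$ is isomorphic to $\cN$.
\end{proof}

\subsection{Algorithm}

The rule above asks whether two binets are isomorphic. To avoid this test, we store only what the proof reads from a binet. The {\em signature} $\sigma(B)$ of a labelled binet $B$ is defined recursively as the triple consisting of
\begin{enumerate}[(1)]
\item the share and the label of the top if the ordered pair of leaves of $B$ is reducible, and a blank otherwise;
\item the multiset of signatures of the first branches of $B$; and
\item the multiset of signatures of the second branches of $B$.
\end{enumerate}
Isomorphic labelled binets have equal signatures. A binet never has the same signature as one of its branches, since its own is more deeply nested. Consequently,~\eqref{dichotomy} gives the same rule for signatures. {\em If $\sigma(K)$ occurs in entry~{\rm (2)} of $\sigma(B)$, remove one copy of it, and the remaining member is $\sigma(B')$. If not, $\sigma(B')=\sigma(B)$.} When $b$ is the second leaf, we use entry~(3) instead. The test in Lemma~\ref{record}(ii) reads only entry~(1).

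Given $Tn(\cN)$ for an orchard network $\cN$, the algorithm is as follows.
\begin{enumerate}[1.]
\item Set the initial weights, and compute the signatures of all the binets $B_z(x, y)$ of $\cN$.
\item Find a pair $(a, b)$ and a share $c$ that pass the test in Lemma~\ref{record}(ii).
\item If $a$ and $b$ are the only leaves left and $c=1$, go to Step~4. Otherwise, note the pick, update the weights and signatures, and return to Step~2.
\item Starting from the two-leaf tree on $\{a, b\}$, undo the noted picks in reverse order, and return the result.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
By Lemma~\ref{order}, the current network is always orchard. So Step~2 always succeeds, and on reaching Step~4 the current network is the two-leaf tree. The output is therefore isomorphic to $\cN$.

All labels and weights are binary fractions with $O(|V|)$ bits. We give each distinct signature an integer name when it is first met. The names are kept in a trie, keyed by entry~(1) and the sorted names in entries~(2) and~(3). Each arithmetic operation, comparison or look-up then takes time $O(|V|)$.

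For Step~1, fix $x$, $y$, $z$ and a trinet $\cT$ containing them. It has at most $|V|$ vertices, and one pass up from $z$ gives its labels in time $O(|V|^2)$. Consider a binet $B=\cT[s, t]$ met in the recursion for $\sigma(\cT[x, y])$, and let $t'$ be the parent of its second leaf. By~\eqref{slide} and Lemma~\ref{invariance}, each first branch of $B$ has the form $B[q, t']=\cT[q, t']$, and likewise for second branches. Thus the recursion meets only binets indexed by pairs of vertices of $\cT$. Storing the answer for each pair, we evaluate $O(|V|^2)$ of them.

Each $\cT[s, t]$ can be built in time $O(|V|)$. To do so, sort the ancestors of the two new leaves topologically, with these leaves last. Their lowest stable ancestor is the last non-leaf vertex that no arc jumps over. Then simplify, keeping a list of the available steps, each of which takes constant time as degrees are bounded. Over all $x$, $y$ and $z$, Step~1 takes time $O(|X|^3|V|^3)$.

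Steps~2 and~3 are run at most $|V|$ times, and each run uses $O(|X|^3)$ operations of cost $O(|V|)$. Step~4 takes time $O(|V|)$. The total is $O(|X|^3|V|^3)$, which is $O(|V|^6)$.
\end{proof}

\section{An Example}
\label{example}

Consider the trinet on $\{b, x, y\}$ whose root has children $u_1$ and $u_2$, and whose other non-leaf vertices have the following children:
$$u_1\colon v_1, p_y; \qquad v_1\colon p_b, p_x; \qquad u_2\colon v_2, p_x; \qquad v_2\colon p_b, p_y.$$
Here $p_b$, $p_x$ and $p_y$ are reticulations, with children $b$, $x$ and $y$. For $i\in\{1, 2\}$, obtain $\cN_i$ by subdividing $(v_i, p_b)$ and attaching a leaf $a$ to the new vertex. Cutting $(a, b)$, $(a, x)$ and $(b, y)$ in turn makes $\cN_1$ a tree, and $\cN_2$ is $\cN_1$ with $x$ and $y$ exchanged. So both are orchard.

In the binet on $\{b, x\}$, the root has two children, each a parent of both $p_b$ and $p_x$. An automorphism exchanges them, and the same happens on $\{b, y\}$. It follows that $\cN_1$ and $\cN_2$ exhibit isomorphic trinets on each of $\{a, b, x\}$, $\{a, b, y\}$ and $\{b, x, y\}$. After $(a, b)$ is cut, however, the trinet on $\{b, x, y\}$ has $(b, y)$ as a reticulated cherry in the case of $\cN_1$, but not in the case of $\cN_2$. Hence those three trinets do not determine the new one. They are the only trinets consulted in Step~4.1.2 of the algorithm in the arXiv version of~\cite{sem21}, and in the corresponding part of its proof, so the comparison of marked parents made there is ambiguous for this input. We have not checked whether the journal version differs on this point.

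The cancellation resolves the ambiguity by using the fourth trinet. The two first branches of $B_y(b, x)$ both have $(b, x)$ as a reticulated cherry. Their tops are $v_1$ and $u_2$, with labels $0$ and $\frac12$. The binet $B_y(a, x)$, which is read from the trinet on $\{a, x, y\}$, is a copy of the former branch for $\cN_1$ and of the latter for $\cN_2$. In each case, the branch that remains is the correct one.

\end{document}
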